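\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\II{{\mathbb I}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\BB{B^\alpha_{p,\theta}}
\def\ran{{\rm ran}}
\def\non{{\rm non}}
\def\iid{{\rm iid}}
\title{\sffamily Randomized sampling recovery of functions
with mixed smoothness at the univariate rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a class of functions on the cube $\II^d:=[0,1]^d$, and let
\[
r_n^\ran(W)_q:=\inf_A\ \sup_{f\in W}\ \EE\|f-A(f)\|_q,
\]
where $A$ runs over all randomized, possibly adaptive and nonlinear, algorithms
using $n$ values of $f$. For the Besov class $\BB$ of mixed smoothness $\alpha$,
with $1\le p<q<\infty$, $0<\theta\le\infty$ and $\alpha>1/p-1/q$, we prove that
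\[
r_n^\ran(\BB)_q\asymp n^{-(\alpha-1/p+1/q)}(\log^{d-1}n)^{(1/q-1/\theta)_+}.
\]
This order is attained by an explicit algorithm at independent uniformly distributed
points. For $\theta\le q$, and for the Sobolev classes of mixed smoothness, there is no
logarithm: in every dimension the order is the univariate one. The gain over sparse grids
is $(\log n)^{(d-1)(\alpha-1/p+1/q)}$, also in cases where sparse grids are optimal among
all deterministic algorithms. For $\theta<\infty$ and $\alpha>1/p$ we find the asymptotic
order in the uniform norm as well, and show that in general it can be attained only by an
adaptive choice of points. The proofs rest on a piecewise polynomial representation and on
an inequality for local means over dyadic boxes which allows one sample to serve boxes of
all shapes.
\end{abstract}

\section{Introduction}

This paper is about the recovery of a function with mixed smoothness on $\II^d:=[0,1]^d$,
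$d\ge2$, from $n$ of its values, when the points may be chosen at random. The error is
measured in the norm $\|\cdot\|_q$ of $L_q:=L_q(\II^d)$.

A deterministic sampling algorithm evaluates $f$ at points $x^1,\dots,x^n$ and returns an
element of $L_q$ which depends on the obtained values in an arbitrary way. The point $x^j$
may depend on $f(x^1),\dots,f(x^{j-1})$. If no point does, the algorithm is called
non-adaptive. A randomized sampling algorithm is a family $A=(A_\omega)$ of deterministic
ones, indexed by a probability space, such that $\|f-A_\omega(f)\|_q$ is measurable in
$\omega$ for each $f$. For a class $W$ we put
\begin{equation}\label{def:ran}
r_n^\ran(W)_q:=\inf_A\ \sup_{f\in W}\ \EE\|f-A(f)\|_q .
\end{equation}
We write $r_n^\non(W)_q$ if only non-adaptive algorithms are admitted in \eqref{def:ran},
and $r_n^\iid(W)_q$ if, in addition, the points must be independent and uniformly
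distributed. Thus $r_n^\ran\le r_n^\non\le r_n^\iid$. The corresponding quantity for linear
deterministic algorithms is denoted by $r_n(W)_q$.

For classes of mixed smoothness the dimension enters the order of the error only through a
power of $\log n$. A central question of the theory is how much of this power is
unavoidable, and whether the sparse grids of Smolyak \cite{S} give the least one; see
\cite{DTU}. For the Besov class $\BB$ with $p<q$ and $\alpha>1/p$, Dinh D\~ung \cite{D}
constructed B-spline algorithms on sparse grids which give
\begin{equation}\label{sparse}
r_n(\BB)_q\ll
\begin{cases}
(n^{-1}\log^{d-1}n)^{\alpha-1/p+1/q}(\log^{d-1}n)^{(1/q-1/\theta)_+},& q<\infty,\\
(n^{-1}\log^{d-1}n)^{\alpha-1/p}(\log^{d-1}n)^{(1-1/\theta)_+},& q=\infty.
\end{cases}
\end{equation}
He showed that this is the order of $r_n$ if $1<p<q\le2$, and also if $2\le p<q<\infty$ and
$2\le\theta\le q$. For $p=\theta=2$, $q=\infty$, it is the right order by a theorem of
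Temlyakov \cite{T93}. Analogous sharp results for the Sobolev classes $W^\alpha_p$ are due to
Byrenheid and Ullrich \cite{BU}. If $p=\theta=2$, the space has an equivalent Hilbert norm,
and then no deterministic algorithm, even a nonlinear and adaptive one, improves the order
\eqref{sparse}; see \cite[Section 4.2]{NW}. For $p<2=q$, nonlinear methods of sparse recovery
can lower the logarithmic exponent, but the exponents obtained still grow linearly with $d$
and $\alpha$; see \cite{JUV} and the survey \cite{DT}. For periodic Sobolev classes with
$1<p=q<\infty$ and $\alpha>\max(1/p,1/2)$, the order of $r_n$ is now known to be
$(n^{-1}\log^{d-1}n)^\alpha$, by \cite{DKU} for $p=2$ and by the recent papers \cite{KNU},
\cite{D26} for the other $p$.

Earlier results give little reason to expect more from random points. For isotropic
Sobolev classes embedded in $C(\II^d)$, randomization does not change the order of sampling
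recovery \cite{H1}; for independent points see \cite{KNS}. For mixed smoothness and $p=q=2$,
the randomized order found by Krieg \cite{K} equals the deterministic one. Fang and Duan
\cite{FD} and Byrenheid, Kunsch and Nguyen \cite{BKN} treated other $p,q$, but their
algorithms use arbitrary linear functionals. To our knowledge, the order of \eqref{def:ran}
for classes of mixed smoothness and $p<q$ was unknown.

We determine this order. It turns out that the logarithm which comes from the size of a
sparse grid can be removed entirely. Our results are the following, where $1\le p<q$.
\begin{itemize}
\item[(i)] For $q<\infty$, $0<\theta\le\infty$ and $\alpha>1/p-1/q$,
\begin{equation}\label{main1}
r_n^\ran(\BB)_q\asymp r_n^\iid(\BB)_q\asymp
n^{-(\alpha-1/p+1/q)}(\log^{d-1}n)^{(1/q-1/\theta)_+}.
\end{equation}
\item[(ii)] For $q=\infty$, $0<\theta<\infty$ and $\alpha>1/p$,
\begin{equation}\label{main2}
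r_n^\ran(\BB)_\infty\asymp n^{-(\alpha-1/p)}(\log^{d-1}n)^{(1-1/\theta-\alpha+1/p)_+}.
\end{equation}
If $\theta>2$ and $\alpha>1/p+1/2$, no non-adaptive algorithm attains this order.
\item[(iii)] For $p>1$ and $\alpha>1/p-1/q$,
\begin{equation}\label{main3}
r_n^\ran(W^\alpha_p)_q\asymp
\begin{cases}
n^{-(\alpha-1/p+1/q)},& q<\infty,\\
n^{-(\alpha-1/p)}(\log^{d-1}n)^{(1-\alpha)_+},& q=\infty.
\end{cases}
\end{equation}
\end{itemize}
For example, let $\alpha\ge1$. The best deterministic order for $W^\alpha_2$ in the uniform
norm is $n^{-\alpha+1/2}(\log n)^{(d-1)\alpha}$, whereas the randomized order is
$n^{-\alpha+1/2}$ for every $d$. Heinrich showed that adaption can help in randomized linear
problems; see \cite{H2} for parametric integration. By (ii), this happens already in the
uniform recovery of a function. We stress that \eqref{def:ran} concerns the expected error for
each fixed $f$. We make no new claim about the deterministic quantity $r_n$.

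Let us describe the algorithms. A sparse grid of level $m$ spends $2^m$ points on each of the
about $m^{d-1}$ shapes of dyadic boxes of volume $2^{-m}$. We use one sample of about $2^m$
points for all shapes. From it we estimate the coefficients of the current residual by medians
of a fixed number of sample means, and for each shape we keep only the largest coefficients of
the updated approximation. The error of each estimate is controlled by a local mean of the
residual. Lemma \ref{L:local} shows that, in suitable norms, these means couple different
shapes only through a summable kernel. Hence the number of shapes does not enter the error
recursion. In the uniform norm we add a second stage. It finds a few points where the residual
is large, and corrects all boxes which meet the Cartesian product of the coordinate projections
of this set of points.

Several ingredients are borrowed. Repeated Monte Carlo approximation of the residual is due to
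Wasilkowski and Wo\'zniakowski \cite{WW} and Krieg \cite{K}. Medians followed by a selection of
large entries are the principle of Count-Sketch \cite{CCF}; for median algorithms in
$L_2$-approximation see, e.g., \cite{YWP}. Iterated hard thresholding comes from compressed
sensing \cite{BD}, and keeping a prescribed number of coefficients on each level from
\cite{BM}. The lower bounds use Bakhvalov's averaging argument \cite{B}.

Section \ref{S:repr} contains the representation and the inequalities related to it. In Section
\ref{S:iid} we construct the algorithm at independent points and prove \eqref{main1}. In Section
\ref{S:unif} we construct the adaptive algorithm and prove \eqref{main2} and \eqref{main3}. Two
elementary lemmas are proved in Section \ref{S:app}.

\section{Piecewise polynomial representations}\label{S:repr}

All functions are real-valued. We write $x_+:=\max(x,0)$, coordinatewise for vectors, and
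$|k|:=\sum_i|k_i|$ for $k\in\ZZ^d$. The measure of a set $E$ is $|E|$, its cardinality is $\#E$,
and its characteristic function is $\chi_E$. Put $\Delta(m):=\{k\in\ZZ^d_+:|k|\le m\}$. The
constants in $\ll$, $\gg$ and $\asymp$ depend only on $d$ and on fixed parameters such as
$\alpha,p,q,\theta$.

Let $1\le p<\infty$, $0<\theta\le\infty$, $\alpha>0$, and fix an integer $r>\alpha$. For
$e\subset\{1,\dots,d\}$, let $\Delta^{r,e}_h$ be the product of the $r$th differences with steps
$h_i$ in the variables $x_i$, $i\in e$. Let $\omega^e_r(f,2^{-k})_p$ be the supremum over
$|h_i|\le2^{-k_i}$ of the $L_p$-norm of $\Delta^{r,e}_hf$ on its natural domain. With
$\ZZ^d_+(e):=\{k\in\ZZ^d_+:k_i=0,\ i\notin e\}$, the Besov class $\BB$ is defined by
\[
B(f):=\sum_{e}\big\|\{2^{\alpha|k|}\omega^e_r(f,2^{-k})_p\}_{k\in\ZZ^d_+(e)}\big\|_{\ell_\theta}\le1 .
\]
If $\alpha\le1/p$, a function in this class need not be continuous. This causes no difficulty:
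the points of our algorithms have absolutely continuous distributions, so the output almost
surely does not depend on the representative of $f$, and the lower bounds use smooth functions.

Denote by $D(k)$ the partition of $\II^d$ into $2^{|k|}$ dyadic boxes with sides
$2^{-k_1},\dots,2^{-k_d}$. We use Alpert's system \cite{A}. Let $V_j\subset L_2(\II)$ consist of
the functions which are polynomials of degree less than $r$ on each dyadic interval of length
$2^{-j}$. On level $0$ we take an orthonormal basis of $V_1$. On level $j\ge1$ we take the
functions $\psi^\nu(2^jx-i)$, $0\le i<2^j$, where $\psi^1,\dots,\psi^r$ is an orthonormal basis of
$V_1\ominus V_0$, extended by zero. They form an orthogonal basis of $V_{j+1}\ominus V_j$.

Let $\psi_{k,s}$, $s\in J(k)$, be the tensor products of functions of levels $k_1,\dots,k_d$. Each
$\psi_{k,s}$ vanishes outside a box $I_{k,s}\in D(k)$, and each box corresponds to at most
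$(2r)^d$ indices $s$. Moreover, $\|\psi_{k,s}\|_\infty\ll1$ and $\|\psi_{k,s}\|_2^2=2^{-|k|}$. For
$f\in L_1$ put
\[
c_{k,s}(f):=2^{|k|}\int_{\II^d}f\psi_{k,s},\qquad c_k(f):=\{c_{k,s}(f)\}_{s\in J(k)},\qquad
q_k(f):=\sum_{s\in J(k)}c_{k,s}(f)\psi_{k,s}.
\]
The cubic partial sums of $\sum_kq_k(f)$ are local polynomial projections of $f$ and converge to
$f$ in $L_1$. In particular,
\begin{equation}\label{repr}
|f|\le\sum_{k\in\ZZ^d_+}|q_k(f)|\quad\text{almost everywhere.}
\end{equation}

Put $e(k):=\{i:k_i>0\}$. For $I\in D(k)$, let $P_I$ be the normalized Lebesgue measure on the set
of pairs $(x,h)\in I\times(0,\infty)^{e(k)}$ for which all nodes of the difference
$\Delta^{r,e(k)}_hf(x)$ lie in $I$. The Lebesgue measure of this set is $\asymp2^{-2|k|}$. Under
$P_I$, each node has a density on $I$ bounded by $2^d/|I|$.

\begin{lemma}\label{L:coef}
For $f\in L_1$ and $I=I_{k,s}$,
\begin{equation}\label{diff}
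|c_{k,s}(f)|\ll\int|\Delta^{r,e(k)}_hf(x)|\,dP_I(x,h).
\end{equation}
For $f\in\BB$, the numbers
\begin{equation}\label{bk}
b_k:=2^{(\alpha-1/p)|k|}\|c_k(f)\|_{\ell_p}\qquad\text{satisfy}\qquad\|\{b_k\}\|_{\ell_\theta}\ll1.
\end{equation}
\end{lemma}

\begin{proof}
Whitney's theorem with the averaged modulus of smoothness \cite[Section 7.1]{PP} says that the
$L_1(\II)$-distance from $g$ to $V_0$ is $\ll\int|\Delta^r_hg(x)|\,dP$, where $P$ is the
normalized measure on $\{(x,h):0\le x<x+rh\le1\}$. Since $\psi^\nu$ is bounded and orthogonal to
$V_0$, the Hahn--Banach theorem provides a bounded function $\Psi^\nu$ with
\[
\int_\II g\psi^\nu=\int\Delta^r_hg(x)\,\Psi^\nu(x,h)\,dP(x,h),\qquad g\in L_1(\II).
\]
We rescale this identity and apply it in each variable $x_i$, $i\in e(k)$. The factors of
$\psi_{k,s}$ in the other variables are bounded, and \eqref{diff} follows. By Jensen's inequality
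and summation over the boxes,
\[
\|c_k(f)\|_{\ell_p}^p\ll2^{2|k|}\int_{0<h_i<2^{-k_i},\ i\in e(k)}\|\Delta_h^{r,e(k)}f\|_p^p\,dh
\le2^{|k|}\omega_r^{e(k)}(f,2^{-k})_p^p .
\]
This gives \eqref{bk}.
\end{proof}

We will use the following inequality. If $0<v<q<\infty$, then for any numbers $\zeta_I$,
\begin{equation}\label{DT}
\Big\|\sum_k\sum_{I\in D(k)}\zeta_I\chi_I\Big\|_q^q\ll
\sum_k2^{-|k|}\Big(\sum_{I\in D(k)}|\zeta_I|^v\Big)^{q/v}.
\end{equation}
It is the piecewise constant case of \cite[Lemma 5.3]{D}; its trigonometric prototype is due to
Temlyakov \cite{T86}. For a box $I$ we put
\[
[g]_{v,I}:=\Big(\frac1{|I|}\int_I|g|^v\Big)^{1/v}.
\]

\begin{lemma}\label{L:local}
Let $1<q<\infty$ and $0<\delta<\min(1/q,1-1/q)$. Put
\begin{equation}\label{vw}
1/v:=1/q+\delta,\qquad1/w:=1/q-\delta,\qquad a_k(g):=2^{-|k|/q}\|c_k(g)\|_{\ell_v}.
\end{equation}
Then for every $g\in L_1$,
\begin{equation}\label{Lq}
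\|g\|_q\ll\|\{a_k(g)\}\|_{\ell_q},
\end{equation}
and for every $k\in\ZZ^d_+$,
\begin{equation}\label{local}
2^{-|k|/q}\Big(\sum_{I\in D(k)}[g]_{v,I}^w\Big)^{1/w}\ll\sum_{l\in\ZZ^d_+}2^{-\delta|k-l|}a_l(g).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{major}
|q_l(g)|^v\ll\sum_{s\in J(l)}|c_{l,s}(g)|^v\chi_{I_{l,s}}.
\end{equation}
Hence \eqref{Lq} follows from \eqref{repr} and \eqref{DT}.

A box $I'\in D(l)$ meets $2^{|(k-l)_+|}$ boxes of $D(k)$ and fills the fraction $2^{-|(l-k)_+|}$
of each. So the sequence of the means of $\chi_{I'}$ over the boxes of $D(k)$ has
$\ell_{w/v}$-norm $2^{|(k-l)_+|v/w-|(l-k)_+|}$. From \eqref{major} and the triangle inequality in
$\ell_{w/v}$ we get
\[
\Big(\sum_{I\in D(k)}[q_l(g)]_{v,I}^w\Big)^{1/w}
\ll2^{|(k-l)_+|/w-|(l-k)_+|/v}\|c_l(g)\|_{\ell_v}
=2^{|k|/q}\,2^{-\delta|k-l|}a_l(g).
\]
Since $v,w\ge1$, we can sum over $l$ by \eqref{repr}.
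\end{proof}

For the lower bounds, fix $\varphi\in C^\infty(\RR^d)$ with support in $(0,1)^d$ such that
$0\le\varphi\le1$ and $\varphi=1$ on a set of measure at least $3/4$. Let $\varphi_I$ be its copy
on the box $I$, obtained by translation and coordinatewise dilation.

\begin{lemma}\label{L:bump}
There is a constant $c>0$ with the following property. Let $\Gamma$ be a non-empty subset of
$\Gamma(m):=\{k\in\ZZ^d_+:|k|=m\}$, and let $I_k\in D(k)$ and $|\epsilon_k|\le1$ for $k\in\Gamma$.
Then $\BB$ contains the function
\begin{equation}\label{test}
f=\zeta\sum_{k\in\Gamma}\epsilon_k\varphi_{I_k},\qquad
\zeta:=c\,2^{-(\alpha-1/p)m}(\#\Gamma)^{-1/\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $l\in\ZZ^d_+(e)$. We estimate the differences by derivatives in the variables with $l_i>k_i$,
and by the triangle inequality in the others. This gives
\[
2^{\alpha|l|}\omega_r^e(\varphi_{I_k},2^{-l})_p\ll2^{\alpha|l|-|k|/p-r|(l-k)_+|}
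\le2^{(\alpha-1/p)m}\,2^{-\min(\alpha,r-\alpha)|k-l|}.
\]
The modulus is subadditive, and convolution with an exponentially decreasing sequence is bounded
in $\ell_\theta(\ZZ^d)$ for $0<\theta\le\infty$. Hence $B(f)\ll c$.
\end{proof}

\section{Sampling recovery at independent random points}\label{S:iid}

In this section $1\le p<q<\infty$, $0<\theta\le\infty$ and
\[
\sigma:=\alpha-1/p+1/q>0.
\]
We fix the positive numbers
\[
\kappa:=\tfrac12\Big(\frac1p-\frac1q\Big),\quad
\gamma:=\min\Big(\frac12,\,1-\frac1q-\kappa\Big),\quad
\lambda:=\Big\lceil\frac{2\sigma}\kappa\Big\rceil,\quad
\delta:=\min\Big(\kappa,\frac\gamma{2\lambda},\frac1{2q}\Big).
\]
Let $v,w$ and $a_k$ be given by \eqref{vw}, and let $u:=1/(1-\gamma)$. Then
\begin{equation}\label{param}
1<u\le\min(2,v),\qquad\lambda(1/v-1/w)\le\gamma,\qquad\lambda(1/p-1/v)\ge2\sigma.
\end{equation}
Fix an odd integer $L>2w$. One more constant, an integer $N$, will be chosen in Lemma \ref{L:rec}.
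For a finite sequence $y$, let $H_S(y)$ be obtained by keeping $S$ entries of largest modulus and
replacing the others by zero. Ties are broken in a fixed order, and $H_S(y):=y$ if $y$ has at most
$S$ entries.

We define randomized algorithms $R_m$ by induction, starting from $R_{-1}(f):=0$. At step $m\ge0$
put $g:=f-R_{m-1}(f)$ and draw new independent uniformly distributed points $x^{\nu,i}$,
$1\le\nu\le L$, $1\le i\le N2^m$. For $k\in\Delta(m)$ let $y_k=\{y_{k,s}\}_{s\in J(k)}$, where
\[
y_{k,s}:=\operatorname*{median}_{1\le\nu\le L}\
\frac{2^{|k|}}{N2^m}\sum_{i=1}^{N2^m}g(x^{\nu,i})\,\psi_{k,s}(x^{\nu,i}).
\]
Then $R_m(f)$ is the linear combination of the $\psi_{k,s}$, $k\in\Delta(m)$, with the coefficients
\begin{equation}\label{Rm}
c_k(R_m(f)):=H_S\big(c_k(R_{m-1}(f))+y_k\big),\qquad S=2^{\lambda(m-|k|)}.
\end{equation}
The points do not depend on $f$, and $R_m$ uses fewer than $2LN2^m$ of them in total.

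\begin{lemma}\label{L:rec}
One can choose $N$, independently of $m$, $f$ and $\theta$, so that for $f\in\BB$ the numbers
\[
\varepsilon^m_k:=\big(\EE\,a_k(f-R_m(f))^w\big)^{1/w},\qquad k\in\ZZ^d_+,
\]
satisfy for every $1\le t<\infty$ the inequality
\[
\|\varepsilon^m\|_{\ell_t}\ll2^{-\sigma m}(m+1)^{(d-1)(1/t-1/\theta)_+},\qquad m\ge0.
\]
\end{lemma}

\begin{proof}
Until $N$ is chosen, all constants are independent of $N$. Let $g=f-R_{m-1}(f)$, and let $\EE'$
be the expectation over the points of step $m$, the earlier points being fixed. Let
$k\in\Delta(m)$ and $j:=m-|k|$. For a uniformly distributed $x$, the variable
$2^{|k|}g(x)\psi_{k,s}(x)$ has mean $c_{k,s}(g)$. Lemma \ref{L:median} and the inequality
$u\le v$ give
\[
\big(\EE'|y_{k,s}-c_{k,s}(g)|^w\big)^{1/w}
\ll(N2^m)^{-\gamma}2^{|k|}\|g\psi_{k,s}\|_u
\ll(N2^j)^{-\gamma}[g]_{v,I_{k,s}}.
\]
We sum the $w$th powers over $s$, apply \eqref{local}, and then average over the earlier points.
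By Minkowski's inequality,
\begin{equation}\label{noise}
2^{-|k|/q}\big(\EE\|y_k-c_k(g)\|_{\ell_w}^w\big)^{1/w}
\ll(N2^j)^{-\gamma}\sum_l2^{-\delta|k-l|}\varepsilon_l^{m-1}.
\end{equation}
The argument of $H_S$ in \eqref{Rm} differs from $c_k(f)$ by $y_k-c_k(g)$. Further,
$2^{-|k|/q}\|c_k(f)\|_{\ell_p}=2^{-\sigma|k|}b_k$. Lemma \ref{L:thr} with $S=2^{\lambda j}$ and
\eqref{param} therefore give
\[
a_k(f-R_m(f))\le3\cdot2^{\gamma j}\,2^{-|k|/q}\|y_k-c_k(g)\|_{\ell_w}
+2\cdot2^{-2\sigma j}\,2^{-\sigma|k|}b_k .
\]
Together with \eqref{noise} this yields
\begin{equation}\label{rec}
\varepsilon_k^m\le CN^{-\gamma}\sum_l2^{-\delta|k-l|}\varepsilon_l^{m-1}
+2\cdot2^{-\sigma m}\,2^{-\sigma|m-|k||}\,b_k .
\end{equation}
The same inequality holds for $|k|>m$, since then $\varepsilon^m_k=a_k(f)\le2^{-\sigma|k|}b_k$.

Choose $N$ so that $CN^{-\gamma}\sum_{l\in\ZZ^d}2^{-\delta|l|}\le2^{-\sigma-1}$. Since
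$\#\Gamma(i)\asymp(i+1)^{d-1}$, H\"older's inequality and \eqref{bk} show that
\[
\big\|\{2^{-\sigma|m-|k||}\,b_k\}\big\|_{\ell_t}\ll\Theta_m:=(m+1)^{(d-1)(1/t-1/\theta)_+}.
\]
By \eqref{rec} and Young's inequality,
\[
2^{\sigma m}\|\varepsilon^m\|_{\ell_t}\le
\tfrac12\,2^{\sigma(m-1)}\|\varepsilon^{m-1}\|_{\ell_t}+C'\Theta_m .
\]
Here $\Theta_m$ is non-decreasing and $\|\varepsilon^{-1}\|_{\ell_t}=\|\{a_k(f)\}\|_{\ell_t}\ll1$.
The lemma follows by induction.
\end{proof}

\begin{theorem}\label{T:upper}
Let $1\le p<q<\infty$, $0<\theta\le\infty$ and $\alpha>1/p-1/q$. Then the following bounds hold
for $f\in\BB$ and $m\ge1$.
\begin{itemize}
\item[{\rm(i)}] We have
\[
\big(\EE\|f-R_m(f)\|_q^q\big)^{1/q}\ll2^{-(\alpha-1/p+1/q)m}\,m^{(d-1)(1/q-1/\theta)_+}.
\]
\item[{\rm(ii)}] If $\alpha>1/p$, then also
\[
\EE\|f-R_m(f)\|_\infty\ll2^{-(\alpha-1/p)m}\,m^{(d-1)(1-1/\theta)_+}.
\]
\end{itemize}
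\end{theorem}

\begin{proof}
By \eqref{Lq} and $q<w$, the left side in (i) is $\ll\|\varepsilon^m\|_{\ell_q}$, and Lemma
\ref{L:rec} applies. By \eqref{repr}, the left side in (ii) is
\[
\ll\sum_k\EE\|c_k(f-R_m(f))\|_{\ell_\infty}
\le2^{m/q}\|\varepsilon^m\|_{\ell_1}+\sum_{|k|>m}2^{-(\alpha-1/p)|k|}b_k .
\]
We estimate the first term by Lemma \ref{L:rec} and the second by H\"older's inequality.
\end{proof}

We turn to the lower bound. Let $f$ be a random function taking finitely many values, all in $W$.
Exchanging the two expectations, we see that
\begin{equation}\label{Bakh}
r_n^\ran(W)_q\ge\inf_A\EE\|f-A(f)\|_q,
\end{equation}
where $A$ runs over the deterministic algorithms with $n$ points. The same holds for $r_n^\non$
with non-adaptive $A$.

\begin{theorem}\label{T:lower}
Under the assumptions of Theorem \ref{T:upper},
\[
r_n^\ran(\BB)_q\gg n^{-(\alpha-1/p+1/q)}(\log^{d-1}n)^{(1/q-1/\theta)_+}.
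\]
\end{theorem}

\begin{proof}
Let $2n\le2^m<4n$. Take $f$ as in \eqref{test}, where the boxes $I_k\in D(k)$ and the signs
$\epsilon_k=\pm1$ are all independent and uniformly distributed. Fix a deterministic, possibly
adaptive, algorithm $A$ with $n$ points.

Put $f^k:=f-\zeta\epsilon_k\varphi_{I_k}$. Let $E_k$ be the event that $A$, applied to $f^k$, uses
no point of $I_k$. Since $I_k$ is independent of $f^k$, we have $\PP(E_k)\ge1-n2^{-m}\ge1/2$. On
$E_k$ the algorithm receives the same values from $f$ as from $f^k$, so that $A(f)=A(f^k)$. Put
\[
G:=\sum_{k\in\Gamma}\chi_{E_k}\epsilon_k\varphi_{I_k}.
\]
The sign $\epsilon_k$ is independent of the pair $(f^k,I_k)$, which determines $E_k$. Hence
\begin{align*}
\EE\int(f-A(f))\,G
&=\sum_{k\in\Gamma}\EE\,\chi_{E_k}\Big(\epsilon_k\int(f^k-A(f^k))\varphi_{I_k}
+\zeta\|\varphi_{I_k}\|_2^2\Big)\\
&=\zeta\,2^{-m}\|\varphi\|_2^2\sum_{k\in\Gamma}\PP(E_k)\ \gg\ \zeta\,2^{-m}\#\Gamma .
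\end{align*}
Let $1/q+1/q'=1$. By \eqref{DT} with the exponents $1<q'$, we always have
$\|G\|_{q'}\ll(2^{-m}\#\Gamma)^{1/q'}$. H\"older's inequality now gives
\[
\EE\|f-A(f)\|_q\gg\zeta\,(2^{-m}\#\Gamma)^{1/q}\asymp2^{-\sigma m}(\#\Gamma)^{1/q-1/\theta}.
\]
We take $\#\Gamma=1$ if $\theta\le q$, and $\Gamma=\Gamma(m)$ otherwise, and apply \eqref{Bakh}.
\end{proof}

Choosing the largest $m$ with $2LN2^m\le n$, we obtain from Theorems \ref{T:upper} and
\ref{T:lower} our first main result.

\begin{theorem}\label{T:main1}
Let $1\le p<q<\infty$, $0<\theta\le\infty$ and $\alpha>1/p-1/q$. Then
\[
r_n^\ran(\BB)_q\asymp r_n^\iid(\BB)_q\asymp
n^{-(\alpha-1/p+1/q)}(\log^{d-1}n)^{(1/q-1/\theta)_+},\qquad n\ge2.
\]
\end{theorem}

\noindent{\bf Remark.} Each point lies in $\ll m^d$ of the boxes $I_{k,s}$, $k\in\Delta(m)$. Hence
$R_m(f)$ can be computed with $\ll n\log^dn$ operations.

\section{Adaptive sampling recovery in the uniform norm}\label{S:unif}

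In this section $1\le p<\infty$ and
\[
\rho:=\alpha-1/p>0.
\]
For the construction we assume that $1<\theta<\infty$ and write $1/\theta':=1-1/\theta$. Fix an
auxiliary finite number $q>\max(p,\theta,2)$. Let $R_m$, $v$, $w$ and $\sigma=\rho+1/q$ be those of
Section \ref{S:iid} for this $q$.

By a \emph{slab} of direction $i$ we mean a set $\{x\in\II^d:x_i\in T\}$, where $T\subset\II$ is a
dyadic interval. Two slabs of the same direction are disjoint or nested. For $m\ge1$ the algorithm
$R^*_m$ consists of three stages.
\begin{enumerate}
\item Compute $R_m(f)$. Put
\[
g:=2^{\rho m}(f-R_m(f)),\qquad\Omega:=\{x\in\II^d:|g(x)|>m^{-2d}\}.
\]
\item Evaluate $g$ at $2^m$ new independent uniformly distributed points. Let $Z$ be the set of
those which lie in $\Omega$. Call a slab \emph{empty} if it contains no point of $Z$. Let $\Lambda$
be the set of all $(k,s)$ with $k\in\Delta(2m)$ such that $I_{k,s}$ is contained in no empty slab.
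\item If $\#\Lambda>2^{m/8}$, put $\tilde g:=0$. Otherwise put
$\tilde g:=\sum_{(k,s)\in\Lambda}\tilde c_{k,s}\psi_{k,s}$, where $\tilde c_{k,s}$ is the mean of
$g\psi_{k,s}$ over $\lceil2^{m/2}\rceil$ new independent points, uniformly distributed in
$I_{k,s}$. Return
\[
R_m^*(f):=R_m(f)+2^{-\rho m}\tilde g .
\]
\end{enumerate}
The algorithm always uses $\ll2^m$ values of $f$.

Let $f\in\BB$. We first record what is known after the first stage. Put
\[
\tau_k:=\min(1,2^{m-|k|}),\qquad\beta_k:=\tau_k^{-\rho}\|c_k(g)\|_{\ell_v},\qquad
K:=1+\|\{\beta_k\}_{k\in\Delta(2m)}\|_{\ell_\theta}.
\]
We have $\beta_k\le2^{\sigma m}a_k(f-R_m(f))$ for $|k|\le m$, and $\beta_k\le b_k\ll1$ for $|k|>m$.
Consequently,
\begin{equation}\label{crude}
\sum_{|k|>2m}\|c_k(g)\|_{\ell_v}\ll1,\qquad\|g\|_\infty\ll\sum_k\|c_k(g)\|_{\ell_v}\ll m^dK.
\end{equation}
In particular, the series $g=\sum_kq_k(g)$ converges absolutely in $L_\infty$. Since
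$w>q>\max(\theta,2)$, Minkowski's inequality, Lemma \ref{L:rec} with $t=\theta$, and Theorem
\ref{T:upper}(i) give
\begin{equation}\label{moments}
\EE K^2\ll1,\qquad\EE|\Omega|\le m^{2dq}\,\EE\|g\|_q^q\ll m^{2dq}2^{-m}.
\end{equation}

From now on $t:=2v$. Since $\delta\le1/(2q)$, we have $t>q>\max(\theta,2)$. For a slab $\Pi$ put
\begin{gather*}
F_k(\Pi):=\Big(\sum_{s:\ I_{k,s}\subset\Pi}|c_{k,s}(g)|^t\Big)^{1/t},\qquad
F(\Pi):=\sum_{k\in\Delta(2m)}F_k(\Pi),\\
K(\Pi):=\big\|\{\tau_k^{-\rho}F_k(\Pi)\}_{k\in\Delta(2m)}\big\|_{\ell_\theta},\qquad
\mu(\Pi):=2^m|\Omega\cap\Pi|.
\end{gather*}
If the slabs $\Pi_j$ are disjoint, then
$(\sum_jF_k(\Pi_j)^t)^{1/t}\le\|c_k(g)\|_{\ell_v}$. As $t\ge\theta$, Minkowski's inequality gives
\begin{equation}\label{pack}
\sum_jK(\Pi_j)^t\le K^t .
\end{equation}
The next lemma says that a slab with large coefficients contains a large part of $\Omega$. Such a
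slab is therefore unlikely to be empty.

\begin{lemma}\label{L:slab}
Let $\Phi:=m^{(d-1)(1/\theta'-\rho)_+}$. There is a constant $C_0$ such that for every outcome of
the first stage and every slab $\Pi$,
\[
F(\Pi)\le C_0\big(K+\Phi\,K(\Pi)(1+\mu(\Pi))\big).
\]
\end{lemma}

\begin{proof}
Let $0<\eta<1$ be a constant to be chosen. Let $\Sigma$ be the set of $k\in\Delta(2m)$ for which
there is a box $I_k\in D(k)$ with $I_k\subset\Pi$ and $|I_k\cap\Omega|>\eta|I_k|$.

We first treat $k\in\Delta(2m)\setminus\Sigma$. Let $I=I_{k,s}\subset\Pi$. The set of $(x,h)$ for
which a node of $\Delta_h^{r,e(k)}g(x)$ lies in $\Omega$ has $P_I$-measure $\ll\eta$. Outside this
set the difference is $\ll m^{-2d}$ in modulus. By \eqref{diff}, the Cauchy--Schwarz inequality and
$t\ge2$,
\[
|c_{k,s}(g)|\ll m^{-2d}+\eta^{1/2}\|\Delta_h^{r,e(k)}g\|_{L_t(P_I)}.
\]
Here the first term on the right can be replaced by $\min(m^{-2d},|c_{k,s}(g)|)$, and hence by
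$m^{-d}|c_{k,s}(g)|^{1/2}$. If $l_i<k_i$ for some $i$, then $i\in e(k)$, and on $I$ the function
$q_l(g)$ is a polynomial of degree less than $r$ in $x_i$. So it is annihilated by the difference.
Therefore
\[
\|\Delta_h^{r,e(k)}g\|_{L_t(P_I)}\ll\sum_{l\ge k}[q_l(g)]_{t,I}
\ll\sum_{l\ge k}2^{-|l-k|/t}\Big(\sum_{s':\ I_{l,s'}\subset I}|c_{l,s'}(g)|^t\Big)^{1/t}.
\]
We take the $\ell_t$-norm over all $s$ with $I_{k,s}\subset\Pi$. Since $t=2v$ and
$\|c_k(g)\|_{\ell_v}^{1/2}\le K$, we obtain
\[
F_k(\Pi)\ll m^{-d}K+\eta^{1/2}\sum_{l\ge k}2^{-|l-k|/t}F_l(\Pi).
\]
Summing over $k$, and using \eqref{crude} for the terms with $|l|>2m$, we get
\[
\sum_{k\in\Delta(2m)\setminus\Sigma}F_k(\Pi)\le C\big(K+\eta^{1/2}F(\Pi)\big)
\]
with $C$ independent of $\eta$. Fix $\eta$ with $C\eta^{1/2}\le1/2$. Then, by H\"older's inequality,
\begin{equation}\label{absorb}
F(\Pi)\ll K+\sum_{k\in\Sigma}F_k(\Pi)
\le K+K(\Pi)\Big(\sum_{k\in\Sigma}\tau_k^{\rho\theta'}\Big)^{1/\theta'}.
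\end{equation}

It remains to estimate the last sum. Put $Y:=\sum_{k\in\Sigma}\chi_{I_k}$. From
$|I_k\cap I_l|\le2^{-(|k|+|l|+|k-l|)/2}$ it follows that $\|Y\|_2^2\ll\sum_{k\in\Sigma}2^{-|k|}$.
On the other hand,
\[
\eta\sum_{k\in\Sigma}2^{-|k|}\le\int_{\Omega\cap\Pi}Y\le|\Omega\cap\Pi|^{1/2}\|Y\|_2 .
\]
Hence $\sum_{k\in\Sigma}2^{-|k|}\ll|\Omega\cap\Pi|$, and so $\sum_{k\in\Sigma}\tau_k\ll\mu(\Pi)$.
If $\rho\theta'\ge1$, this and \eqref{absorb} prove the lemma, because $\tau_k\le1$. Let
$a:=\rho\theta'<1$ and $M:=m^{d-1}$. Every $\Gamma(i)$ with $i\le2m$ has $\ll M$ elements, so that
\[
\sum_{k\in\Sigma}\tau_k^a\le M^{1-a}\sum_{k\in\Sigma}\tau_k
+\sum_{k\in\Delta(2m),\ \tau_k<1/M}\tau_k^a\ll M^{1-a}(1+\mu(\Pi)).
\]
Since $M^{(1-a)/\theta'}=\Phi$, the lemma again follows from \eqref{absorb}.
\end{proof}

\begin{theorem}\label{T:upperinf}
Let $1\le p<\infty$, $1<\theta<\infty$ and $\alpha>1/p$. Then for $f\in\BB$ and $m\ge1$,
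\[
\EE\|f-R_m^*(f)\|_\infty\ll2^{-(\alpha-1/p)m}\,m^{(d-1)(1-1/\theta-\alpha+1/p)_+}.
\]
\end{theorem}

\begin{proof}
We have to show that $\EE\|g-\tilde g\|_\infty\ll\Phi$.

If $(k,s)\in\Lambda$, then for each $i$ the $i$th side of $I_{k,s}$ contains the $i$th coordinate
of a point of $Z$. Hence $\#\Lambda\ll m^d(\#Z)^d$. By \eqref{moments}, $\EE\,\#Z\ll m^{2dq}$, and
Markov's inequality gives
\[
\PP(\#\Lambda>2^{m/8})\ll m^{2dq+1}2^{-m/(8d)}.
\]
By \eqref{crude}, \eqref{moments} and the Cauchy--Schwarz inequality, this event contributes
$\ll1$ to $\EE\|g-\tilde g\|_\infty$.

On the complementary event, given the first two stages, $\tilde c_{k,s}$ has mean $c_{k,s}(g)$ and
standard deviation $\ll2^{-m/4}\|g\|_\infty$. So the errors of all these coefficients together
contribute $\ll2^{m/8}2^{-m/4}m^d\,\EE K\ll1$.

It remains to estimate $g^*:=\sum_{(k,s)\notin\Lambda}c_{k,s}(g)\psi_{k,s}$. Let $F^*_i$ be the
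supremum of $F(\Pi)$ over the empty slabs of direction $i$. Fix $x\in\II^d$. Each box
$I_{k,s}\ni x$ with $k\in\Delta(2m)$ and $(k,s)\notin\Lambda$ lies in an empty slab of some
direction $i$, and hence in the largest empty slab of this direction which contains $x$. For each
$k$ there are at most $(2r)^d$ such indices $s$. Together with \eqref{crude} this gives
\begin{equation}\label{gstar}
\|g^*\|_\infty\ll1+\sum_{i=1}^dF_i^* .
\end{equation}

Fix the outcome of the first stage, a direction $i$ and a number $y\ge1$. Consider the slabs of
direction $i$ with $F(\Pi)>2C_0\Phi Ky$. There are finitely many of them, since $F(\Pi)=0$ for
slabs of width less than $2^{-2m}$. Let $\Pi_j$ be the minimal ones. They are disjoint, and if
$F_i^*>2C_0\Phi Ky$, then one of them is empty. By Lemma \ref{L:slab},
$K(\Pi_j)(1+\mu(\Pi_j))>Ky$. The conditional probability that $\Pi_j$ is empty therefore equals
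\[
(1-|\Omega\cap\Pi_j|)^{2^m}\le\exp(-\mu(\Pi_j))\ll(1+\mu(\Pi_j))^{-t}
\le\Big(\frac{K(\Pi_j)}{Ky}\Big)^t .
\]
By \eqref{pack}, the conditional probability of $F_i^*>2C_0\Phi Ky$ is $\ll y^{-t}$. Since $t>1$,
integration in $y$ and \eqref{moments} give $\EE F_i^*\ll\Phi\,\EE K\ll\Phi$. In view of
\eqref{gstar}, the theorem is proved.
\end{proof}

\begin{theorem}\label{T:lowerinf}
Let $1\le p<\infty$, $0<\theta\le\infty$ and $\alpha>1/p$. Then
\begin{itemize}
\item[{\rm(i)}] $r_n^\ran(\BB)_\infty\gg n^{-(\alpha-1/p)}(\log^{d-1}n)^{(1-1/\theta-\alpha+1/p)_+}$;
\item[{\rm(ii)}] $r_n^\non(\BB)_\infty\gg n^{-(\alpha-1/p)}(\log^{d-1}n)^{(1/2-1/\theta)_+}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z$ be uniformly distributed in $\II^d$. We use \eqref{Bakh} with the function \eqref{test},
where now $I_k$ is the box of $D(k)$ containing $z$. For each $k\in\Gamma(m)$, a given point lies
in $I_k$ with probability $2^{-m}$, and $\varphi_{I_k}(z)=1$ with probability at least $3/4$.

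\noindent{\it Assertion} (i): Let all $\epsilon_k$ be equal to one random sign, independent of $z$,
and assume that $n2^{-m}\#\Gamma\le1/2$. For a deterministic algorithm $A$, let $E$ be the event
that no $I_k$, $k\in\Gamma$, contains a point used by $A$ on the zero function. Then
$\PP(E)\ge1/2$, and $A(f)=A(-f)=A(0)$ on $E$. Hence
\[
\EE\|f-A(f)\|_\infty\ge\EE\,\chi_E|f(z)|\ge\tfrac14\zeta\,\#\Gamma
\asymp2^{-\rho m}(\#\Gamma)^{1-1/\theta}.
\]
The choice $\#\Gamma=1$, $2^m\asymp n$ gives the bound $n^{-\rho}$. The choice $\Gamma=\Gamma(m)$,
$2^m\asymp n\log^{d-1}n$ gives the bound $n^{-\rho}(\log^{d-1}n)^{1-1/\theta-\rho}$.

\noindent{\it Assertion} (ii): Let $2n\le2^m<4n$, and let the signs $\epsilon_k$ be independent of
each other and of $z$. Let $A$ be deterministic and non-adaptive. Denote by $\Gamma_z$ the set of
$k\in\Gamma$ such that $\varphi_{I_k}(z)=1$ and $I_k$ contains no point of $A$. Then
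$\EE\,\#\Gamma_z\ge\#\Gamma/4$. Reversing the signs $\epsilon_k$, $k\in\Gamma_z$, does not change
$A(f)$. By the triangle inequality and Khintchine's inequality,
\[
\EE\|f-A(f)\|_\infty\ge\zeta\,\EE\Big|\sum_{k\in\Gamma_z}\epsilon_k\Big|
\gg\zeta\,\EE(\#\Gamma_z)^{1/2}\ge\zeta\,\frac{\EE\,\#\Gamma_z}{(\#\Gamma)^{1/2}}
\gg2^{-\rho m}(\#\Gamma)^{1/2-1/\theta}.
\]
We take $\#\Gamma=1$ if $\theta\le2$, and $\Gamma=\Gamma(m)$ otherwise.
\end{proof}

If $\theta\le1$, then $\BB\subset B^\alpha_{p,\theta_1}$, where $1<\theta_1<\infty$ can be chosen
with $1-1/\theta_1\le\rho$. So Theorems \ref{T:upperinf} and \ref{T:lowerinf} give our second main
result.

\begin{theorem}\label{T:main2}
Let $1\le p<\infty$, $0<\theta<\infty$ and $\alpha>1/p$. Then
\[
r_n^\ran(\BB)_\infty\asymp n^{-(\alpha-1/p)}(\log^{d-1}n)^{(1-1/\theta-\alpha+1/p)_+},\qquad n\ge2.
\]
If $\theta>2$ and $\alpha>1/p+1/2$, then the ratio $r_n^\non(\BB)_\infty/r_n^\ran(\BB)_\infty$ grows
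at least as a positive power of $\log n$.
\end{theorem}

\noindent{\bf Remark.} In the range $1\le p<q\le\infty$, $\alpha>1/p-1/q$, the order of
$r_n^\ran(\BB)_q$ is left open only for $q=\theta=\infty$. For $r_n^\non(\BB)_\infty$, Theorems
\ref{T:upper}(ii) and \ref{T:lowerinf} give two-sided bounds, which match only if $\theta\le1$.

\medskip
Finally, let $1<p<\infty$. The Sobolev class $W^\alpha_p$ consists of the restrictions to $\II^d$
of the functions on $\RR^d$ with $\|\prod_{i=1}^d(1-\partial_i^2)^{\alpha/2}f\|_{L_p(\RR^d)}\le1$.

\begin{theorem}
Let $1<p<q\le\infty$ and $\alpha>1/p-1/q$.
\begin{itemize}
\item[{\rm(i)}] For $q<\infty$,
\[
r_n^\ran(W^\alpha_p)_q\asymp r_n^\iid(W^\alpha_p)_q\asymp n^{-(\alpha-1/p+1/q)}.
\]
\item[{\rm(ii)}] For $q=\infty$,
\begin{align*}
r_n^\ran(W^\alpha_p)_\infty&\asymp n^{-(\alpha-1/p)}(\log^{d-1}n)^{(1-\alpha)_+},\\
r_n^\non(W^\alpha_p)_\infty&\gg n^{-(\alpha-1/p)}(\log^{d-1}n)^{(1/2-1/p)_+}.
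\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
Take $1<p_0<p<p_1<q$ and put $\alpha_j:=\alpha-1/p+1/p_j>0$. For the spaces of mixed smoothness on
$\RR^d$ we have the Jawerth--Franke embeddings \cite{HV}
\[
B^{\alpha_0}_{p_0,p}(\RR^d)\hookrightarrow W^\alpha_p(\RR^d)\hookrightarrow B^{\alpha_1}_{p_1,p}(\RR^d),
\]
and the two Besov norms are equivalent to the corresponding $B(f)$ with differences taken over
$\RR^d$ \cite{U}. By the second embedding, $W^\alpha_p$ lies in a constant multiple of
$B^{\alpha_1}_{p_1,p}$. The proof of Lemma \ref{L:bump} is valid on $\RR^d$ without change. So, by
the first embedding, the functions \eqref{test} for $B^{\alpha_0}_{p_0,p}$ lie in $W^\alpha_p$ if
$c$ is small enough. Since $\alpha_j-1/p_j=\alpha-1/p$, all the upper and lower bounds for
$r_n^\ran$, $r_n^\non$ and $r_n^\iid$ proved above hold for $W^\alpha_p$ with $\theta=p$.
\end{proof}

\section{Appendix}\label{S:app}

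Both lemmas below are standard in substance. We prove them in the form in which they were used.

\begin{lemma}\label{L:median}
Let $1<u\le2$, $1\le w<\infty$, and let $L>2w$ be odd. Let $X$ be a random variable with
$\EE|X|^u<\infty$, and let $y$ be the median of $L$ independent means, each of $n$ independent
copies of $X$. Then
\[
(\EE|y-\EE X|^w)^{1/w}\le C\,n^{-(1-1/u)}(\EE|X|^u)^{1/u},
\]
where $C$ depends only on $L$ and $w$.
\end{lemma}

\begin{proof}
The inequality of von Bahr and Esseen \cite{BE} states that $\EE|\sum_iY_i|^u\le2\sum_i\EE|Y_i|^u$
for independent centered $Y_i$. Hence each mean $\bar X$ satisfies
\[
\EE|\bar X-\EE X|\le a:=4n^{-(1-1/u)}(\EE|X|^u)^{1/u}.
\]
If $|y-\EE X|>az$, then at least $(L+1)/2$ of the means deviate from $\EE X$ by more than $az$. By
Markov's inequality and independence, this has probability at most $2^Lz^{-(L+1)/2}$. Since
$(L+1)/2>w$, integration in $z$ finishes the proof.
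\end{proof}

\begin{lemma}\label{L:thr}
Let $1\le p<v<w<\infty$. For finite sequences $x,y$ of the same length and every integer $S\ge1$,
\[
\|x-H_S(y)\|_{\ell_v}\le3S^{1/v-1/w}\|x-y\|_{\ell_w}+2S^{1/v-1/p}\|x\|_{\ell_p}.
\]
\end{lemma}

\begin{proof}
If the length is at most $S$, this is H\"older's inequality. Otherwise let $T$ and $T_0$ be the
sets of indices kept in $H_S(y)$ and $H_S(x)$. A subscript denotes restriction to a set, and
$\|\cdot\|:=\|\cdot\|_{\ell_v}$. Put
\[
a:=S^{1/v-1/w}\|x-y\|_{\ell_w},\qquad b:=S^{1/v-1/p}\|x\|_{\ell_p}.
\]
On any set of at most $S$ indices, $x-y$ has norm at most $a$. Outside $T_0$ we have
$|x_s|\le S^{-1/p}\|x\|_{\ell_p}$, whence $\|x_{T_0^c}\|\le b$. The sets $T_0\setminus T$ and
$T\setminus T_0$ have the same cardinality, so that
$\|y_{T_0\setminus T}\|\le\|y_{T\setminus T_0}\|\le a+b$. Therefore
\[
\|x-H_S(y)\|\le\|(x-y)_T\|+\|x_{T_0\setminus T}\|+\|x_{T_0^c}\|\le a+(2a+b)+b.\qedhere
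\]
\end{proof}

\end{document}
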